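\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vg}{\mathbf{g}}\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\vB}{\mathbf{B}}\newcommand{\vI}{\mathbf{I}}\newcommand{\vM}{\mathbf{M}}
\newcommand{\vN}{\mathbf{N}}\newcommand{\vP}{\mathbf{P}}\newcommand{\vW}{\mathbf{W}}
\newcommand{\vzeta}{\bm{\zeta}}\newcommand{\vnu}{\bm{\nu}}
\newcommand{\vone}{\mathbf{1}}\newcommand{\vzero}{\mathbf{0}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\prox}{\mathbf{prox}}\newcommand{\range}{\mathbf{range}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
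\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}\newtheorem{example}{Example}

\begin{document}
\title{Separated Convergence Rates for NIDS\\ without Local Strong Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decentralized algorithm NIDS is known to converge at a linear rate that separates the objective from the network when every local function is strongly convex. This paper removes that assumption. If the local functions are smooth and convex and the global objective has quadratic growth with constant $\mu$, then NIDS needs $O((L/\mu+\sigma)\log(1/\epsilon))$ iterations, where $L$ is the smoothness constant and $\sigma$ is the condition number of the network. We determine the worst-case iteration count, up to an absolute constant, for all uncoordinated step-sizes and mixing parameters in the stable range. We also show that quadratic growth is necessary for a uniform linear rate. Without any growth condition, the squared residual is $o(1/k^2)$ and the objective error of the last iterate is $o(1/k)$. The results cover a nonsmooth term shared by the agents, provided that its proximal step is placed as in proximal exact diffusion.
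\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} study the decentralized solution of
\begin{equation}\label{eq:F}
\operatorname*{minimize}_{x\in\RR^p}\ F(x):=\bar s(x)+r(x),\qquad \bar s:=\frac1n\sum_{i=1}^n s_i,
\end{equation}
by $n\ge2$ agents on a fixed undirected network. The convex function $s_i$ is known only to agent $i$ and has an $L_i$-Lipschitz gradient. The convex function $r$ is known to all agents and may be zero. The agents communicate through a mixing matrix $\vW$ with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. Put $L=\max_iL_i$ and $\sigma=(1-\lambda_n)/(1-\lambda_2)$.

Li, Shi, and Yan~\cite{nids} introduced NIDS and proved that, for $r=0$, it reaches accuracy $\epsilon$ in $O((L/\mu_{\rm loc}+\sigma)\log(1/\epsilon))$ iterations. Here $\mu_{\rm loc}$ is the smallest strong convexity constant among the $s_i$. The objective and the network thus contribute a sum and not a product. However, $\mu_{\rm loc}=0$ in a least-squares problem as soon as one agent has fewer samples than unknowns. A centralized method is unaffected by this. It needs only the \emph{quadratic growth} condition
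\begin{equation}\label{eq:QG}
F(x)-F^*\ge\frac\mu2\dist^2(x,X^*),
\end{equation}
where $X^*$ is the solution set and $F^*$ is the optimal value. We prove that the separated bound holds with this $\mu$ in place of $\mu_{\rm loc}$.

\subsection{Literature Review}

For smooth problems, NIDS has the same recursion as exact diffusion~\cite{ed}. Alghunaim, Ryu, Yuan, and Sayed~\cite{arys} and Xu, Tian, Sun, and Scutari~\cite{xtss} extended the separated rate to a shared nonsmooth term. Both assume that every $s_i$ is strongly convex. Reference~\cite{arys} also shows that linear convergence fails in the worst case when the nonsmooth terms differ among agents.

The closest result without local strong convexity is due to Li and Yan~\cite{liyan}. They prove linear convergence of smooth NIDS for every step-size below $2/L$ when $\bar s$ is restricted strongly convex, with the enlarged range of mixing matrices that originates in~\cite{papc}. Following~\cite{extra}, their analysis adds a consensus penalty with weight $\eta$ and uses its restricted strong convexity constant
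\begin{equation}\label{eq:mug}
\min\Big\{\frac\mu2,\ \frac{\eta\,(1-\lambda_2)\,\mu^2}{\mu^2+16L^2}\Big\},
\end{equation}
in which the spectral gap multiplies the functional factor. Related stability results for augmented primal-dual methods appear in~\cite{linag}. Under the Polyak--\L{}ojasiewicz condition, reference~\cite{suda} treats nonconvex local functions, with step-sizes that shrink with the spectral gap. SONATA~\cite{sonata} needs only global strong convexity and attains the centralized order on sufficiently well connected networks. On other networks its bound is a product. Accelerated methods with several communication rounds per gradient, such as~\cite{mudag}, have lower complexity than NIDS under global strong convexity, but their tuning uses $\mu$ and the spectral gap. NIDS uses neither.

For general convex problems, the squared residual of NIDS is $o(1/k)$~\cite[Theorem~1]{nids}, and $O(1/k)$ bounds on optimality gaps are known for time-averaged iterates~\cite{xtss,daiyan}. Pu, Tam, and Timms~\cite{ptt} recently obtained an $o(1/k^2)$ squared residual by adding momentum to PG-EXTRA. Their result allows agent-specific nonsmooth terms.

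\subsection{Main Results and Their Advantages}

Let $\alpha_i$ be the step-size of agent $i$, let $\alpha$ be the harmonic mean of the $\alpha_i$, and put $\ell=\max_i\alpha_iL_i$. Let $\gamma$ and $\beta$ be the smallest positive and the largest eigenvalue of $\vI-\widetilde\vW$, where $\widetilde\vW$ is the matrix that NIDS applies in each iteration. The stable range is $\ell<2$, $\beta<4/3$.

{\bf Separated linear rate under quadratic growth:}
Throughout the stable range, Theorem~\ref{thm:linear} bounds the number of iterations by
\begin{equation}\label{eq:count}
O\Big(\Big(\frac1{\alpha\mu}+\frac1\gamma+\frac1{2-\ell}+\frac1{4-3\beta}\Big)\log\frac1\epsilon\Big),
\end{equation}
with an absolute constant. For the parameters recommended in~\cite{nids}, this is $O((L/\mu+\sigma)\log(1/\epsilon))$; see Table~\ref{tab}. The solution need not be unique. If $F$ is strongly convex and the first term of~\eqref{eq:count} dominates, Theorem~\ref{thm:const} recovers the centralized contraction factor, including its leading constant.

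{\bf Optimality:}
Each of the four terms in~\eqref{eq:count} is necessary on every network (Proposition~\ref{prop:lower}). On every individual problem, a uniform linear rate implies~\eqref{eq:QG} with a matching constant (Proposition~\ref{prop:converse}).

{\bf Last-iterate rates for the general case:}
Theorem~\ref{thm:sub} improves the squared residual from $o(1/k)$ to $o(1/k^2)$, without momentum, and gives an $o(1/k)$ objective error at the last iterate.

\begin{table}[t]
\centering
\caption{Linear rates with the factor $\log(1/\epsilon)$ omitted.}\label{tab}
\begin{tabular}{l|l|c|l}
\hline\hline
Result & Assumption beyond convexity & Shared $r$ & Scalability\\ \hline
NIDS~\cite{nids} & every $s_i$ strongly convex & no & $L/\mu_{\rm loc}+\sigma$\\
\cite{arys,xtss} & every $s_i$ strongly convex & yes & $L/\mu_{\rm loc}+\sigma$\\
NIDS~\cite{liyan} & $\bar s$ restricted strongly convex & no & coupled through~\eqref{eq:mug}\\
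SONATA~\cite{sonata} & $\bar s$ strongly convex & yes & a product on general networks\\
Theorem~\ref{thm:linear} & quadratic growth of $F$ & yes & $L/\mu+\sigma$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Future Works}
We have not optimized the absolute constants. When all $s_i$ are equally strongly convex, the explicit constants in~\cite{nids,xtss} remain preferable. The exact worst-case contraction factor is left open; Example~\ref{ex:max} rules out a natural candidate.

\subsection{Paper Organization}
Section~\ref{sec:int} explains the idea, and Section~\ref{sec:alg} states the algorithm and the assumptions. Section~\ref{sec:conv} proves the upper bounds. Section~\ref{sec:ex} gives lower bounds and counterexamples, which are verified in the supplementary material.

\subsection{Notation}
Bold lower-case letters denote $n\times p$ matrices whose $i$th row belongs to agent $i$, and $\nabla s(\vx)$ has rows $\nabla s_i(x_i)^\top$. A matrix is \emph{consensual} if its rows are equal. We set
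\[
\Lambda=\mathrm{Diag}(\alpha_1,\dots,\alpha_n),\qquad \alpha=\frac{n}{\sum_i\alpha_i^{-1}},\qquad \pi_i=\frac{\alpha}{n\alpha_i},\qquad \ip{\vx}{\vy}=\sum_i\pi_i\,x_i^\top y_i .
\]
Note that $\sum_i\pi_i=1$. Norms, gradients, and orthogonality on $\RR^{n\times p}$ refer to this inner product, and $\|\va\|_{\mathbf Q}^2=\ip{\va}{\mathbf Q\va}$. The orthogonal projection $\vP$ onto the consensual matrices replaces each row by $\bar x=\sum_i\pi_ix_i$, and $\vx_\perp=\vx-\vP\vx$. For a sequence, $\Delta\va^k=\va^{k+1}-\va^k$ and $\sn{\va}^2=\sum_{k\ge0}\|\va^k\|^2$. The letter $C$ denotes an absolute constant that may change between occurrences, and $A\lesssim A'$ means $A\le CA'$. In particular, $C$ does not depend on $n$, $p$, the network, the functions, or the parameters.

\section{Intuition for the Separated Rates}\label{sec:int}

This section is informal and is not used in the proofs. Take $p=1$, $s_1(x)=x^2/2$, and $s_i=0$ for $i>1$, so that $\mu=1/n$. Let the step-sizes be $1$ and $\vI-\widetilde\vW=\gamma(\vI-\vP)$. At $\vx=(0,1,\dots,1)^\top$ all gradients vanish, and the consensus penalty $\gamma\|\vx_\perp\|^2$ equals $\gamma\mu\|\vx\|^2$. An argument based on the growth of the penalized objective therefore cannot see more than the product $\gamma\mu$.

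The iterates cannot stay at such a point, because the dual variable accumulates their disagreement. An average of the iterates over about $1/\gamma$ steps is therefore much closer to consensus than a single iterate, and~\eqref{eq:QG} can be applied to it without loss. The main difficulty is to show that the iterates stay close to this moving average. We do so with an inequality of Zames--Falb type~\cite{zf}, a tool brought to the analysis of optimization methods in~\cite{lrp}.

\section{The Algorithm}\label{sec:alg}

\begin{assumption}[Network]\label{as:W}
The matrix $\vW$ is symmetric and respects the network, and $\vI-\vW$ is positive semidefinite with null space spanned by $\vone$.
\end{assumption}

\begin{assumption}[Functions]
Each $s_i$ is convex with an $L_i$-Lipschitz gradient, $r$ is proper, closed, and convex, and $X^*\ne\emptyset$.
\end{assumption}

For $c>0$, let $\vB=c\Lambda(\vI-\vW)$ and $\widetilde\vW=\vI-\vB$. Since $\ip{\vB\vx}{\vy}=\frac{c\alpha}n\mathrm{tr}(\vy^\top(\vI-\vW)\vx)$, the operator $\vB$ is self-adjoint and positive semidefinite, and its kernel consists of the consensual matrices. Its smallest positive eigenvalue is $\gamma$, and its largest is $\beta$.

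\begin{assumption}[Parameters]\label{as:par}
$\ell=\max_i\alpha_iL_i<2$ and $\beta<4/3$.
\end{assumption}

These assumptions are in force from now on. We put
\begin{equation}\label{eq:tau}
\tau=\min\Big\{\gamma,\ 1-\frac\ell2,\ 1-\frac{3\beta}4\Big\}\in(0,1).
\end{equation}
Starting from any $\vz^0$ and any $\vd^0\in\range(\vB)$, for instance $\vd^0=\vzero$, the algorithm computes
\begin{equation}\label{eq:alg}
\begin{aligned}
x_i^k&=\prox_{\alpha r}(z_i^k),\qquad i=1,\dots,n,\\
\vd^{k+1}&=\vd^k+\vB\big(\vx^k-\Lambda\nabla s(\vx^k)-\vd^k\big),\\
\vz^{k+1}&=\vx^k-\Lambda\nabla s(\vx^k)-\vd^{k+1}.
\end{aligned}
\end{equation}
Each iteration uses one gradient and one communication round. Eliminating $\vd$ gives
\begin{equation}\label{eq:rec}
\vz^{k+1}=\widetilde\vW\big(\vz^k+\vx^k-\vx^{k-1}-\Lambda\nabla s(\vx^k)+\Lambda\nabla s(\vx^{k-1})\big).
\end{equation}

\begin{remark}
For $r=0$ we have $\vz^k=\vx^k$, and~\eqref{eq:rec} is exactly NIDS with uncoordinated step-sizes. For $r\ne0$ and equal step-sizes, it is the proximal exact diffusion of~\cite{arys,xtss}. This differs from the nonsmooth recursion in~\cite{nids}, for which Example~\ref{ex:prox} shows that no linear rate holds. The agents need the value of $\alpha$ only in the proximal step.
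\end{remark}

\section{Convergence Analysis}\label{sec:conv}

Let $\vB^\dagger$ be the inverse of $\vB$ on $\range(\vB)$, and put $\vM=\vB^\dagger-\vI$ and $\vN=\vB^\dagger-\frac12\vI$. The positive eigenvalues of $\vB$ lie in $[\tau,\frac43(1-\tau)]$. Hence, on $\range(\vB)$,
\begin{equation}\label{eq:spec}
\tfrac14\vI\preccurlyeq\tfrac13\vB^\dagger\preccurlyeq\vN\preccurlyeq\vB^\dagger\preccurlyeq\tau^{-1}\vI,\qquad
\vB^\dagger-\tfrac34\vI\succcurlyeq\tau\vB^\dagger,\qquad
\vM^2\preccurlyeq\tau^{-1}\vB^\dagger .
\end{equation}

Fix $x^*\in X^*$, let $\vx^*=\vone(x^*)^\top$, and define
\begin{align*}
h(\vx)&=\sum_i\pi_i\alpha_i\big[s_i(x^*+x_i)-s_i(x^*)-\nabla s_i(x^*)^\top x_i\big],\\
\rho(\vx)&=\sum_i\pi_i\alpha\big[r(x^*+x_i)-r(x^*)+\nabla\bar s(x^*)^\top x_i\big],\qquad f=h+\rho .
\end{align*}
Since $-\nabla\bar s(x^*)\in\partial r(x^*)$, both $h$ and $\rho$ are convex, nonnegative, and zero at $\vzero$. The gradient $\nabla h(\vx)=\Lambda(\nabla s(\vx^*+\vx)-\nabla s(\vx^*))$ is $\ell$-Lipschitz, and
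\begin{equation}\label{eq:fF}
f(\vone y^\top)=\alpha\big(F(x^*+y)-F^*\big).
\end{equation}

\begin{lemma}[Fixed points]\label{lem:fix}
The pair $\vz^*=\vx^*-\vP\Lambda\nabla s(\vx^*)$, $\vd^*=-(\Lambda\nabla s(\vx^*))_\perp$ is a fixed point of~\eqref{eq:alg} whose $\vx$-variable is $\vx^*$. Neither $\vz^*-\vx^*$ nor $\vd^*$ depends on the choice of $x^*\in X^*$.
\end{lemma}
\begin{IEEEproof}
The rows of $\vz^*$ equal $x^*-\alpha\nabla\bar s(x^*)$, which $\prox_{\alpha r}$ maps to $x^*$. Also $\vx^*-\Lambda\nabla s(\vx^*)-\vd^*=\vz^*$ lies in the kernel of $\vB$. If $x^*+y\in X^*$, then $h(\vone y^\top)=0$ by~\eqref{eq:fF}. Thus $\vone y^\top$ minimizes $h$, and $\nabla s(\vx^*+\vone y^\top)=\nabla s(\vx^*)$.
\end{IEEEproof}

We measure the error and the residual by
\[
\cE_k=\min_{x^*\in X^*}\|\vz^k-\vz^*\|^2+\|\vd^k-\vd^*\|_\vN^2,\qquad R_k=\|\Delta\vz^k\|^2+\|\Delta\vd^k\|_\vN^2 .
\]
Nonexpansiveness of the proximal mapping gives $\sum_i\pi_i\dist^2(x_i^k,X^*)\le\cE_k$. For $\vd^0=\vzero$, we have $\cE_0\le\|\vz^0-\vz^*\|^2+\|\Lambda\nabla s(\vx^*)\|^2/\gamma$.

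\emph{The theorems are stated in the original variables. In the remaining lemmas and in the proofs, $\vz^k,\vx^k,\vd^k$ denote the deviations from $\vz^*,\vx^*,\vd^*$.} Then $\vx^k=\prox_\rho(\vz^k)$, and~\eqref{eq:alg} becomes
\begin{equation}\label{eq:cen}
\vz^k=\vx^k+\vq^k,\qquad \Delta\vd^k=\vB(\vx^k-\vg^k-\vd^k),\qquad \vz^{k+1}=\vx^k-\vg^k-\vd^{k+1},
\end{equation}
with $\vq^k\in\partial\rho(\vx^k)$, $\vg^k=\nabla h(\vx^k)$, and $\vd^k\in\range(\vB)$. Introduce
\[
\vb^k=\tfrac12(\vd^k+\vd^{k+1}),\qquad \vv^k=\vg^k+\vq^k+\vb^k,\qquad \vzeta^k=\vz^k+\tfrac12\vd^k .
\]
From~\eqref{eq:cen},
\begin{equation}\label{eq:dyn}
\Delta\vzeta^k=-\vv^k,\qquad \vz^{k+1}_\perp=\vM\Delta\vd^k .
\end{equation}

Since $\ell<2$, the standard inequalities for smooth convex functions~\cite[Theorem~2.1.5]{nest} give
\begin{equation}\label{eq:smooth}
\tfrac14\|\nabla h(\va')-\nabla h(\va)\|^2\le h(\va')-h(\va)-\ip{\nabla h(\va)}{\va'-\va}\le\|\va'-\va\|^2
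\end{equation}
and $\ip{\nabla h(\va')-\nabla h(\va)}{\va'-\va}\ge\ell^{-1}\|\nabla h(\va')-\nabla h(\va)\|^2$. In particular,
\begin{equation}\label{eq:hup}
\|\nabla h(\va)\|^2\le4h(\va),\qquad h(\va')\le2h(\va)+2\|\va'-\va\|^2 .
\end{equation}
The fact that $r$ is shared enters through
\begin{equation}\label{eq:shared}
\rho(\vP\va)\le\rho(\va),\qquad \|\vx^k_\perp\|\le\|\vz^k_\perp\| .
\end{equation}
The first inequality is Jensen's. For the second, $\prox_\rho(\vP\vz^k)$ is consensual and lies within distance $\|\vz^k_\perp\|$ of $\vx^k$.

The next lemma is a form of the basic estimates in~\cite{nids,papc,liyan} that is adapted to the whole stable range.

\begin{lemma}[Energy identity]\label{lem:energy}
For consensual $\vy$, let $V_k(\vy)=\|\vz^k-\vy\|^2+\|\vd^k\|_\vN^2$. Then
\begin{equation}\label{eq:energy}
V_k(\vy)-V_{k+1}(\vy)=2\ip{\vg^k+\vq^k}{\vx^k-\vy}-\|\vg^k\|^2+\|\vq^k\|^2+\|\vb^k\|^2+\|\Delta\vd^k\|^2_{\vB^\dagger-\frac34\vI}.
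\end{equation}
With $E_k=V_k(\vzero)$ and $\varepsilon_k=E_k-E_{k+1}$, we have
\begin{align}
0\le2\ip{\vg^k+\vq^k}{\vx^k}-\|\vg^k\|^2&\le\varepsilon_k,\label{eq:d0}\\
\|\vq^k\|^2+\|\vb^k\|^2+\tau\|\vg^k\|^2+\tau\|\vd^k\|_{\vB^\dagger}^2&\le3\varepsilon_k,\label{eq:d1}\\
\|\Delta\vq^k\|^2+\|\Delta\vb^k\|^2+\tau\|\Delta\vg^k\|^2+\tau\|\Delta\vd^k\|_{\vB^\dagger}^2&\le3(R_k-R_{k+1}).\label{eq:d2}
\end{align}
In particular, $E_k$, $\cE_k$, and $R_k$ are nonincreasing.
\end{lemma}
\begin{IEEEproof}
Put $\vu=\vx^k-\vg^k$. Expanding the squares around $\vx^k-\vy$ shows that $\|\vz^k-\vy\|^2-\|\vu-\vy\|^2$ equals the first three terms on the right of~\eqref{eq:energy}. Next, $\vu=\vz^{k+1}+\vd^{k+1}$, and $\vd^{k+1}=\vb^k+\frac12\Delta\vd^k$ is orthogonal to the consensual matrices. By~\eqref{eq:dyn},
\begin{align*}
\|\vu-\vy\|^2-\|\vz^{k+1}-\vy\|^2&=2\ip{\vd^{k+1}}{\vM\Delta\vd^k}+\|\vd^{k+1}\|^2\\
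&=2\ip{\vb^k}{\vN\Delta\vd^k}+\|\vb^k\|^2+\|\Delta\vd^k\|^2_{\vB^\dagger-\frac34\vI}.
\end{align*}
Since $2\ip{\vb^k}{\vN\Delta\vd^k}=\|\vd^{k+1}\|_\vN^2-\|\vd^k\|_\vN^2$, we obtain~\eqref{eq:energy}.

Take $\vy=\vzero$. We have $\ip{\vq^k}{\vx^k}\ge0$ and $2\ip{\vg^k}{\vx^k}-\|\vg^k\|^2\ge(2/\ell-1)\|\vg^k\|^2\ge\tau\|\vg^k\|^2$. With~\eqref{eq:spec}, this gives~\eqref{eq:d0} and
\[
\|\vq^k\|^2+\|\vb^k\|^2+\tau\|\vg^k\|^2+\tau\|\Delta\vd^k\|_{\vB^\dagger}^2\le\varepsilon_k .
\]
Moreover, $\tau\|\vd^k\|_{\vB^\dagger}^2\le2\|\vb^k\|^2+\frac\tau2\|\Delta\vd^k\|_{\vB^\dagger}^2\le2\varepsilon_k$, so~\eqref{eq:d1} follows.

The successive differences also satisfy the linear relations~\eqref{eq:cen}, together with $\ip{\Delta\vq^k}{\Delta\vx^k}\ge0$ and $\ip{\Delta\vg^k}{\Delta\vx^k}\ge\|\Delta\vg^k\|^2/\ell$. The same argument therefore gives~\eqref{eq:d2}.
\end{IEEEproof}

\begin{lemma}[Descent of the Lagrangian]\label{lem:lag}
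Let $\Phi_k=f(\vx^k)+\ip{\vb^k}{\vx^k}$. For $k\ge0$ and $\theta\in(0,\frac12]$,
\begin{equation}\label{eq:lag}
(1-\theta)\sum_{j\ge k}\|\vv^j\|^2\le\Phi_k+\frac{CR_k}{\theta\tau}.
\end{equation}
In addition,
\begin{equation}\label{eq:pt}
\|\vv^k\|^2\lesssim R_k\lesssim\|\vv^k\|^2+\frac{R_k-R_{k+1}}\tau,\qquad
\|\vz^k_\perp\|^2\lesssim\frac{R_k}\tau,\qquad f(\vx^k)\lesssim\varepsilon_k+R_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first two bounds in~\eqref{eq:pt} follow from $\Delta\vz^k=-\vv^k-\frac12\Delta\vd^k$, \eqref{eq:spec}, and~\eqref{eq:d2}. The third follows from $\vz^k_\perp=\vM\Delta\vd^k-\Delta\vz^k_\perp$ and~\eqref{eq:spec}. For the last, convexity and~\eqref{eq:d0} give $f(\vx^k)\le\ip{\vg^k+\vq^k}{\vx^k}\le\frac12(\varepsilon_k+\|\vg^k\|^2)$, and we insert $\vg^k=\vv^k-\vq^k-\vb^k$ and~\eqref{eq:d1}.

The subgradient inequality for $f$ at $\vx^{j+1}$ yields
\begin{align*}
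\Phi_j-\Phi_{j+1}&\ge\ip{\vg^{j+1}+\vq^{j+1}+\vb^j}{-\Delta\vx^j}-\ip{\Delta\vb^j}{\vx^{j+1}_\perp}\\
&=\ip{\vv^j+\Delta\vg^j+\Delta\vq^j}{\vv^j+\Delta\vq^j+\tfrac12\Delta\vd^j}-\ip{\Delta\vb^j}{\vx^{j+1}_\perp}.
\end{align*}
By Young's inequality and~\eqref{eq:d2}, the first term is at least $(1-\theta)\|\vv^j\|^2-C(R_j-R_{j+1})/(\theta\tau)$. By~\eqref{eq:shared}, \eqref{eq:dyn}, \eqref{eq:spec}, and~\eqref{eq:d2},
\[
\|\vx^{j+1}_\perp\|^2\le\tau^{-1}\|\Delta\vd^j\|^2_{\vB^\dagger}\le3\tau^{-2}(R_j-R_{j+1}).
\]
So the second term is at most $3(R_j-R_{j+1})/\tau$ in absolute value. Sum over $j\ge k$. Because $f\ge0$, $\vb^j\to\vzero$, and $\vx^j$ is bounded, we have $\liminf_j\Phi_j\ge0$, and~\eqref{eq:lag} follows.
\end{IEEEproof}

\subsection{Sublinear convergence of the last iterate}

\begin{theorem}[Sublinear rate]\label{thm:sub}
For all $k\ge1$,
\begin{align}
R_k&\le C\cE_0\big(k^{-2}+e^{-\tau k/C}\big),\label{eq:sub1}\\
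\alpha\big(F(\bar x^k)-F^*\big)+\|\vx^k_\perp\|^2&\le C\cE_0\big(k^{-1}+\tau^{-1}e^{-\tau k/C}\big).\label{eq:sub2}
\end{align}
Furthermore, $R_k=o(1/k^2)$ and $F(\bar x^k)-F^*=o(1/k)$.
\end{theorem}
\begin{IEEEproof}
Choose $x^*$ with $E_0=\cE_0$, and let $S_k=\sum_{j\ge k}R_j$. By~\eqref{eq:pt}, \eqref{eq:shared}, and~\eqref{eq:d1}, we have $\Phi_k\le f(\vx^k)+\|\vb^k\|\|\vz^k_\perp\|\lesssim\varepsilon_k+R_k/\tau$. Lemma~\ref{lem:lag} with $\theta=\frac12$ then gives an absolute constant $C_1\ge1$ with
\[
S_k\le C_1(\varepsilon_k+R_k/\tau).
\]
Put $a=\tau/C_1$. Then $S_{k+1}=S_k-R_k\le(1-a)S_k+\tau\varepsilon_k$. Also $\sum_k\varepsilon_k\le E_0$, $R_0\le4E_0$, and hence $S_0\lesssim E_0/\tau$. Unrolling the recursion and summing gives
\[
\sum_{i\ge j}S_i\le\frac{(1-a)^jS_0}a+\frac{\tau E_0}a\lesssim E_0\big(1+\tau^{-2}e^{-aj}\big).
\]
For $j=\lceil k/2\rceil$, monotonicity of $R_k$ shows that the left side is at least $k^2R_k/8$. It is also the tail of a convergent series, so $R_k=o(1/k^2)$. If $\tau k\ge1$, we obtain~\eqref{eq:sub1}. If $\tau k<1$, then~\eqref{eq:sub1} follows from $R_k\le4E_0$.

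By~\eqref{eq:hup}, \eqref{eq:shared}, and~\eqref{eq:pt},
\[
f(\vP\vx^k)+\|\vx^k_\perp\|^2\lesssim f(\vx^k)+\|\vz^k_\perp\|^2\lesssim\varepsilon_k+R_k/\tau .
\]
The triangle inequality gives $\varepsilon_k\le2\sqrt{E_0R_k}$. Together with~\eqref{eq:fF}, this proves the $o(1/k)$ rate. It also proves~\eqref{eq:sub2}, by~\eqref{eq:sub1} when $\tau k\ge1$ and by $R_k\le4E_0$ otherwise.
\end{IEEEproof}

\begin{remark}
After $O(\tau^{-1}\log(2/\tau))$ iterations, the right sides of~\eqref{eq:sub1} and~\eqref{eq:sub2} are $O(\cE_0/k^2)$ and $O(\cE_0/k)$. From then on, the network enters the bounds only through $\cE_0$. For $r=0$, $R_k$ is at least $\alpha/n$ times the residual in~\cite[Theorem~1]{nids}.
\end{remark}

\subsection{Linear convergence under quadratic growth}

The next lemma is the main step. It needs no growth condition. Its point is that the sum of the objective errors carries no factor $1/\tau$.

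\begin{lemma}[A consensual companion sequence]\label{lem:main}
There are consensual $\vy^k$ with $\|\vy^k\|^2\le E_0$ and
\begin{equation}\label{eq:main}
\sum_{k\ge0}\Big(f(\vy^k)+\tau\|\vz^k-\vy^k\|^2\Big)\lesssim E_0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $E=E_0$. Summing~\eqref{eq:d1} gives
\begin{equation}\label{eq:l2}
\sn{\vq}^2+\sn{\vb}^2+\tau\sn{\vg}^2+\tau\sum_k\|\vd^k\|^2_{\vB^\dagger}\le3E .
\end{equation}
For any sequence $\va$, define its moving average by $\hat\va^{-1}=\vzero$ and $\hat\va^k=(1-\tau)\hat\va^{k-1}+\tau\va^k$. This is a convex combination of $\vzero,\va^0,\dots,\va^k$, and the weights given to a fixed $\va^j$ sum to one over $k$. Hence, for every convex $\chi\ge0$ with $\chi(\vzero)=0$,
\begin{equation}\label{eq:jensen}
\sum_{k\le K}\chi(\hat\va^k)\le\sum_{k\le K}\chi(\va^k),\qquad\text{and in particular}\qquad\sn{\hat\va}\le\sn{\va}.
\end{equation}
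We have $\Delta\hat\va^k=\tau(\va^{k+1}-\hat\va^k)$, and induction gives $\widehat{\Delta\va}{}^k=\Delta\hat\va^k-\tau(1-\tau)^{k+1}\va^0$. Since $\sum_{k\ge0}\tau^2(1-\tau)^{2k}\le\tau$,
\begin{equation}\label{eq:filter}
\sn{\Delta\hat\va}\le2\tau\sn{\va},\qquad \sn{\widehat{\Delta\va}}\le\sn{\Delta\hat\va}+\sqrt\tau\,\|\va^0\| .
\end{equation}

\emph{Step 1: inequalities from convexity.}
Let $\vw^k=\vx^k-\frac12\vg^k$ and $\varphi_k=h(\vx^k)-\frac14\|\vg^k\|^2\ge0$. The left inequality in~\eqref{eq:smooth}, for $\va=\vx^k$ and $\va'=\vx^j$, rearranges to
\[
\varphi_j\ge\varphi_k+\ip{\vg^k}{\vw^j-\vw^k}.
\]
Taking $\va'=\vzero$ shows that this also holds with $(\vw^j,\varphi_j)$ replaced by $(\vzero,0)$. Averaging over $j$ gives $\ip{\vg^k}{\hat\vw^k}\le\ip{\vg^k}{\vw^k}+\hat\varphi_k-\varphi_k$. Likewise, $\ip{\vq^k}{\hat\vx^k}\le\ip{\vq^k}{\vx^k}+\rho(\hat\vx^k)-\rho(\vx^k)$. We have $\sum_{k\le K}\hat\varphi_k\le\sum_{k\le K}\varphi_k$ because $\varphi_k\ge0$. So~\eqref{eq:jensen} and~\eqref{eq:d0} give
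\begin{equation}\label{eq:zf}
\sum_{k\le K}\big(\ip{\vg^k}{\hat\vw^k}+\ip{\vq^k}{\hat\vx^k}\big)\le\sum_{k\le K}\big(\ip{\vg^k}{\vw^k}+\ip{\vq^k}{\vx^k}\big)\le\frac E2 .
\end{equation}
The right inequality in~\eqref{eq:smooth} gives $h(\vw^k)\le\varphi_k$. Since $\varphi_k\le\ip{\vg^k}{\vw^k}$ and $\rho(\vx^k)\le\ip{\vq^k}{\vx^k}$,
\begin{equation}\label{eq:vals}
\sum_{k\ge0}\big(h(\vw^k)+\rho(\vx^k)\big)\le\frac E2 .
\end{equation}

\emph{Step 2: the averages of the gradients and of the disagreement.}
Put
\[
\ve^k=\vw^k-\hat\vw^{k-1},\qquad \vnu^k=\vzeta^k-\vw^k=\vq^k+\tfrac12(\vg^k+\vd^k),\qquad X=\sqrt\tau\,\sn{\ve}.
\]
Then $\hat\vw^k-\hat\vw^{k-1}=\tau\ve^k$, and $\tau\sn{\vnu}^2\lesssim E$ by~\eqref{eq:l2}. The number $X$ is finite, because $\ve^{k+1}=(1-\tau)\ve^k+\Delta\vw^k$ and $\Delta\vw=-\vv-\Delta\vnu$ is square summable.

By~\eqref{eq:dyn}, $\hat\vg=-\hat\vq-\hat\vb-\widehat{\Delta\vzeta}$. Applying~\eqref{eq:filter} to $\vzeta=\vw+\vnu$ gives
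\begin{equation}\label{eq:ghat}
\sn{\hat\vg}\le\sn{\vq}+\sn{\vb}+\tau\sn{\ve}+2\tau\sn{\vnu}+\sqrt\tau\,\|\vzeta^0\|\lesssim\sqrt E+X .
\end{equation}
Also by~\eqref{eq:dyn}, $\hat\vz^{k+1}_\perp=\widehat{\Delta(\vM\vd)}{}^k+\tau(1-\tau)^{k+1}\vz^0_\perp$, while $\hat\vz^0_\perp=\tau\vz^0_\perp$. Thus
\[
\sn{\hat\vz_\perp}\le2\tau\sn{\vM\vd}+\sqrt\tau\,\|\vM\vd^0\|+\sqrt\tau\,\|\vz^0\|\lesssim\sqrt E,
\]
where we used~\eqref{eq:filter}, $\tau\vM^2\preccurlyeq\vB^\dagger\preccurlyeq3\vN$, and~\eqref{eq:l2}. Since $\hat\vw=\hat\vz-\hat\vq-\frac12\hat\vg$,
\begin{equation}\label{eq:wperp}
\sn{\hat\vw_\perp}\lesssim\sqrt E+X .
\end{equation}

\emph{Step 3: the iterates stay close to their average.}
We estimate $J_K=\sum_{k\le K}\ip{\vv^k}{\hat\vw^k}$ in two ways. First,
\[
\ip{\vv^k}{\hat\vw^k}=\ip{\vg^k}{\hat\vw^k}+\ip{\vq^k}{\hat\vx^k}-\tfrac12\ip{\vq^k}{\hat\vg^k}+\ip{\vb^k}{\hat\vw^k_\perp}.
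\]
So~\eqref{eq:zf}, \eqref{eq:l2}, \eqref{eq:ghat}, and~\eqref{eq:wperp} give $J_K\le C(E+\sqrt E\,X)$.

Second, $\vv^k=\vzeta^k-\vzeta^{k+1}$, and summation by parts gives
\[
J_K=\tau\sum_{k\le K}\ip{\vzeta^k}{\ve^k}-\ip{\vzeta^{K+1}}{\hat\vw^K}.
\]
Insert $\vzeta^k=\hat\vw^{k-1}+\ve^k+\vnu^k$ and $2\tau\ip{\hat\vw^{k-1}}{\ve^k}=\|\hat\vw^k\|^2-\|\hat\vw^{k-1}\|^2-\tau^2\|\ve^k\|^2$. This gives
\begin{align*}
J_K&=\tau\Big(1-\frac\tau2\Big)\sum_{k\le K}\|\ve^k\|^2+\tau\sum_{k\le K}\ip{\vnu^k}{\ve^k}+\tfrac12\|\hat\vw^K\|^2-\ip{\vzeta^{K+1}}{\hat\vw^K}\\
&\ge\frac\tau2\sum_{k\le K}\|\ve^k\|^2-C\sqrt E\,X-\tfrac12\|\vzeta^{K+1}\|^2 .
\end{align*}
Here $\|\vzeta^{K+1}\|^2\le2E_{K+1}\le2E$. Letting $K\to\infty$, we get $X^2\lesssim E+\sqrt E\,X$. Since $X$ is finite, $X^2\lesssim E$.

\emph{Step 4: the companion sequence.}
Let $\vy^k=\vP\hat\vx^k$. Since $\|\vx^j\|\le\|\vz^j\|\le\sqrt E$ for all $j$, we have $\|\vy^k\|^2\le E$. The identity $\vy-\hat\vw=\frac12\vP\hat\vg-\hat\vw_\perp$ and Steps 2 and 3 give $\sn{\vy-\hat\vw}^2\lesssim E$. By~\eqref{eq:hup} and~\eqref{eq:shared},
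\[
f(\vy^k)\le2h(\hat\vw^k)+2\|\vy^k-\hat\vw^k\|^2+\rho(\hat\vx^k).
\]
So $\sum_kf(\vy^k)\lesssim E$ by~\eqref{eq:jensen} and~\eqref{eq:vals}. Finally,
\[
\vz^k-\vy^k=\big(\vq^k+\tfrac12\vg^k\big)+(1-\tau)\ve^k+(\hat\vw^k-\vy^k),
\]
which gives $\tau\sn{\vz-\vy}^2\lesssim E$.
\end{IEEEproof}

\begin{theorem}[Separated linear rate]\label{thm:linear}
Suppose that~\eqref{eq:QG} holds, with $\mu>0$, for all $x$ with $\dist^2(x,X^*)\le\cE_0$. Then for all $k\ge0$,
\begin{equation}\label{eq:linear}
\cE_k\le3\exp\Big(-\frac kC\min\Big\{\alpha\mu,\ \gamma,\ 1-\frac\ell2,\ 1-\frac{3\beta}4\Big\}\Big)\,\cE_0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Choose $x^*$ with $E_0=\cE_0$, and let $Y=\{\vone(x-x^*)^\top:x\in X^*\}$. By Lemma~\ref{lem:fix}, $\cE_k=\dist^2(\vz^k,Y)+\|\vd^k\|_\vN^2$. The points $\vy^k$ of Lemma~\ref{lem:main} lie in the region where~\eqref{eq:QG} holds. So~\eqref{eq:fF} gives
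\[
\cE_k\le2\|\vz^k-\vy^k\|^2+\frac4{\alpha\mu}f(\vy^k)+\|\vd^k\|_\vN^2 .
\]
Summing and using~\eqref{eq:main} and~\eqref{eq:l2}, we obtain $\sum_{k\ge0}\cE_k\le\kappa\,\cE_0$ with $\kappa=C/\min\{\alpha\mu,\tau\}\ge1$.

Since $\cE_j\le\cE_0$, the same argument applies to the iteration started at any index $j$. Hence $(T+1)\cE_{j+T}\le\sum_{k\ge j}\cE_k\le\kappa\,\cE_j$ for all $T$. For $T=\lceil e\kappa\rceil$ we get $\cE_{j+T}\le\cE_j/e$, and therefore $\cE_k\le e^{1-k/T}\cE_0$.
\end{IEEEproof}

\begin{remark}
Suppose that $\lambda_n>-1$, as in~\cite{nids}. The parameter choices discussed there give the following iteration counts, up to the factor $\log(\cE_0/\epsilon)$.
\begin{itemize}
\item For $\alpha_i=1/L$ and $c=L/(1-\lambda_n)$, we have $\gamma=1/\sigma$ and $\beta=1$. The count is $O(L/\mu+\sigma)$.
\item For $\alpha_i=1/L$ and $c=L/2$, which needs no network information, the count is $O(L/\mu+1/(1-\lambda_2))$.
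\item For $\alpha_i=1/L_i$ and $c=\min_iL_i/2$, we have $1/\alpha=\bar L:=\frac1n\sum_iL_i$ and $\gamma\ge c(1-\lambda_2)/L$. The count is
\[
O\Big(\frac{\bar L}\mu+\frac{\max_iL_i}{\min_iL_i}\cdot\frac1{1-\lambda_2}\Big).
\]
The first term replaces $\max_iL_i/\mu_i$ in~\cite[Remark~4]{nids}, where $\mu_i$ is the strong convexity constant of $s_i$. It is never larger, since one may take $\mu=\frac1n\sum_i\mu_i$.
\end{itemize}
\end{remark}

\subsection{The leading constant for strongly convex objectives}

The worst-case contraction factor of the centralized gradient method with step-size $\alpha$ is at least $1-\alpha\mu$. The next theorem shows that decentralization costs only a lower-order term when $\alpha\mu\ll\tau$.

\begin{theorem}\label{thm:const}
If $F$ is $\mu$-strongly convex, then
\[
\limsup_{k\to\infty}\cE_k^{1/(2k)}\le1-\alpha\mu\Big(1-C\sqrt{\alpha\mu/\tau}\Big).
\]
\end{theorem}
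\begin{IEEEproof}
Put $m=\alpha\mu$ and $\theta=\sqrt{m/\tau}$. We may assume $\theta\le\frac12$, since otherwise the claim is trivial for $C\ge2$. Fix $k$ and let
\[
D(\vy)=f(\vy)-f(\vx^k)-\ip{\vg^k+\vq^k}{\vy-\vx^k}.
\]
This function is nonnegative, and it is $m$-strongly convex on the consensual matrices. We have $D(\vzero)=\ip{\vv^k}{\vx^k}-\Phi_k$. By~\eqref{eq:smooth} and~\eqref{eq:shared},
\[
D(\vP\vx^k)\le\|\vx^k_\perp\|^2+\ip{\vq^k}{\vx^k_\perp}=\ip{\vz^k_\perp}{\vx^k_\perp}\le\|\vz^k_\perp\|^2 .
\]
Strong convexity gives
\[
0\le D\big((1-\theta)\vP\vx^k\big)\le\|\vz^k_\perp\|^2+\theta D(\vzero)-\tfrac m2\theta(1-\theta)\|\vP\vx^k\|^2 .
\]
Solving for $\Phi_k$ and using Young's inequality and~\eqref{eq:pt}, we obtain
\[
\Phi_k\le\frac{\|\vv^k\|^2}{2m(1-\theta)}+\|\vv^k\|\|\vz^k_\perp\|+\frac{\|\vz^k_\perp\|^2}\theta\le\frac{\|\vv^k\|^2}{2m(1-\theta)}+\frac{CR_k}{\theta\tau}.
\]
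Let $H_k=(1-\theta)\sum_{j\ge k}\|\vv^j\|^2+R_k/(\theta\tau)$. By~\eqref{eq:lag}, \eqref{eq:pt}, and $m=\theta^2\tau$,
\[
2mH_k\le\frac{\|\vv^k\|^2}{1-\theta}+C\theta R_k\le(1+C\theta)\|\vv^k\|^2+\frac{C\theta}\tau(R_k-R_{k+1})\le(1+C_2\theta)(H_k-H_{k+1})
\]
for an absolute constant $C_2$. Thus $\sqrt{H_{k+1}}\le(1-m/(1+C_2\theta))\sqrt{H_k}$, and $\sqrt{R_k}\le\sqrt{H_k}$ decays at this rate. By Theorem~\ref{thm:linear}, $\cE_j\to0$, so the triangle inequality gives $\sqrt{\cE_k}\le\sum_{j\ge k}\sqrt{R_j}$. The claim follows from $1/(1+C_2\theta)\ge1-C_2\theta$.
\end{IEEEproof}

\section{Lower Bounds and Examples}\label{sec:ex}

The first proposition shows that the exponent in~\eqref{eq:linear} is optimal up to the constant $C$.

\begin{proposition}[Worst case]\label{prop:lower}
Fix $\vW$, $\Lambda$, and $c$ with $\beta<4/3$, and let $0<m\le\ell<2$. There are convex quadratics $s_i$ with $\alpha_iL_i=\ell$ such that $F=\bar s$ satisfies~\eqref{eq:QG} with $\alpha\mu=m$, and such that, for some $\vz^0$ and $\vd^0=\vzero$,
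\[
\limsup_{k\to\infty}\cE_k^{1/(2k)}\ge1-4\min\{m,\tau\}.
\]
\end{proposition}

The same quadratics show that Assumption~\ref{as:par} is needed for convergence, as is known from~\cite{papc,liyan}. They also show that the terms $k^{-2}$ and $k^{-1}$ in~\eqref{eq:sub1} and~\eqref{eq:sub2} cannot be improved uniformly.

The second proposition concerns an arbitrary fixed problem. It is a decentralized counterpart of a result of Necoara, Nesterov, and Glineur~\cite{nng} for the gradient method.

\begin{proposition}[Quadratic growth is necessary]\label{prop:converse}
Suppose that there are an integer $K$ and a radius $\delta>0$ such that $\cE_K\le\cE_0/4$ for every initial state $(\vz^0,\vd^0)$ with $\vd^0\in\range(\vB)$ and $\cE_0\le\delta^2$. Then~\eqref{eq:QG} holds for $\dist(x,X^*)\le\delta$, with $\alpha\mu=1/(8K+16)$.
\end{proposition}

The last two examples explain the form of our statements.

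\begin{example}[The proximal step must be placed as in~\eqref{eq:alg}]\label{ex:prox}
Let $n=p=2$, $s_i(x)=\frac12\|x-a_i\|^2$ with $a_1=(1,1)$ and $a_2=(1,-1)$, and let both agents use the Euclidean norm as the nonsmooth term. Then $X^*=\{0\}$. With $\alpha_i=c=1$ and $\vW=\frac12\vone\vone^\top$, Algorithm~1 of~\cite{nids} gives $\|x_i^k\|=\sqrt{1+1/k}-1$. It converges sublinearly, although $L/\mu_{\rm loc}=\sigma=1$.
\end{example}

\begin{example}[The rate is not an exact maximum]\label{ex:max}
One might expect the contraction factor for $\ell,\beta\le1$ to be at most $\max\{1-\alpha\mu,\sqrt{1-\gamma}\}$, the larger of the gradient factor and the network factor of~\cite[Theorem~2]{nids}. This is false. There is a problem with $n=2$, $p=1$, $r=0$, $\alpha_i=L_i=1$, $\gamma=\beta=\frac34$, and $F(x)=x^2/4$, on which NIDS has a trajectory with contraction factor $\frac8{15}$. The maximum above equals $\frac12$.
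\end{example}

\section{Conclusion}
The separation of rates in NIDS does not depend on local strong convexity. Quadratic growth of the global objective is necessary and sufficient for a uniform linear rate, and~\eqref{eq:count} is the worst-case iteration count on the whole stable range. For general convex objectives, the last iterate attains the orders of the centralized gradient method after a transient determined by the network and the stability margins.

\section*{Supplementary Material}

\subsection*{A. Proof of Proposition~\ref{prop:lower}}
Take $p=3$ and $s_i(\xi)=(m\xi_1^2+\ell\xi_2^2)/(2\alpha_i)$. Then $F(\xi)=(m\xi_1^2+\ell\xi_2^2)/(2\alpha)$, the set $X^*$ is the third axis, and~\eqref{eq:QG} holds with $\mu=m/\alpha$. The coordinates evolve independently.

A consensual start in the first or second coordinate is multiplied in each step by $1-m$ or $1-\ell$. These factors have modulus at least $1-m$ and $1-2(1-\ell/2)$, respectively.

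In the third coordinate, start from an eigenvector of $\vB$ with positive eigenvalue $1-\omega$. Then $\vz^1=\omega\vz^0$ and $\vz^{k+1}=\omega(2\vz^k-\vz^{k-1})$. Thus $\vz^k=\frac12(t_+^k+t_-^k)\vz^0$, where $t_\pm$ are the roots of $t^2-2\omega t+\omega$. Also $\cE_k\ge\|\vz^k\|^2$, because $\vP\vz^k=\vzero$.

If $\gamma<1$, take $\omega=1-\gamma$. The roots are then conjugate, with modulus $\sqrt{1-\gamma}\ge1-\gamma$. If $\beta>1$, take $\omega=1-\beta$. The root of larger modulus is $-t$, where $t>0$ and $\beta-1=t^2/(1+2t)$. Therefore
\[
4-3\beta=\frac{(1-t)(1+3t)}{1+2t},
\]
which gives $t<1$ and $t\ge1-4(1-3\beta/4)$. If $\gamma\ge1$ or $\beta\le1$, the corresponding lower bound is nonpositive and hence trivial. Choosing the slowest of these starts proves the proposition.

If $\ell\ge2$ or $\beta\ge4/3$, then $|1-\ell|\ge1$ or $t\ge1$, and the iterates do not converge. For the claim about Theorem~\ref{thm:sub}, fix $k\ge\max\{2,1/\ell\}$ and take $m=1/k$. The consensual start in the first coordinate gives $R_k=m^2(1-m)^{2k}\cE_0\ge\cE_0/(16k^2)$ and $\alpha(F(\bar x^k)-F^*)\ge\cE_0/(32k)$. \hfill$\blacksquare$

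\subsection*{B. Proof of Proposition~\ref{prop:converse}}
We use the centered variables and the set $Y$ from the proof of Theorem~\ref{thm:linear}. Let $\vy$ be consensual, with $f(\vy)<\infty$ and $\dist(\vy,Y)\le\delta$. Start from $\vz^0=\vy$ and $\vd^0=\vzero$, so that $V_0(\vy)=0$ and $\cE_0=\dist^2(\vy,Y)$. Put $\vu=\nabla h(\vy)$.

By~\eqref{eq:smooth} and~\eqref{eq:hup},
\begin{align*}
2\ip{\vg^k}{\vx^k-\vy}-\|\vg^k\|^2&\ge2h(\vx^k)-2h(\vy)+\tfrac12\|\vu-\vg^k\|^2-\|\vg^k\|^2\\
&\ge-2h(\vy)-\ip{\vu}{\vg^k}+\tfrac12\|\vu\|^2 .
\end{align*}
Moreover, $\ip{\vq^k}{\vx^k-\vy}\ge-\rho(\vy)$ and $-\vg^k=\Delta\vzeta^k+\vq^k+\vb^k$. Insert these into~\eqref{eq:energy} and use $\ip{\vu}{\vq^k+\vb^k}+\|\vq^k\|^2+\|\vb^k\|^2\ge-\frac12\|\vu\|^2$. The result is
\[
V_k(\vy)-V_{k+1}(\vy)\ge-2f(\vy)+\ip{\vu}{\Delta\vzeta^k}.
\]
Sum over $k<K$. Since $\|\vzeta^K-\vy\|^2\le2V_K(\vy)$ by~\eqref{eq:spec}, we obtain
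\[
V_K(\vy)\le2Kf(\vy)+\|\vu\|\sqrt{2V_K(\vy)}\le2Kf(\vy)+\|\vu\|^2+\tfrac12V_K(\vy).
\]
With $\|\vu\|^2\le4f(\vy)$, this gives $V_K(\vy)\le(4K+8)f(\vy)$. On the other hand,
\[
\sqrt{V_K(\vy)}\ge\|\vz^K-\vy\|\ge\sqrt{\cE_0}-\sqrt{\cE_K}\ge\tfrac12\dist(\vy,Y).
\]
Hence $f(\vy)\ge\dist^2(\vy,Y)/(16K+32)$, and the claim follows from~\eqref{eq:fF}. \hfill$\blacksquare$

\subsection*{C. Verification of Example~\ref{ex:prox}}
For these data, Algorithm~1 of~\cite{nids} reads $z_i^1=a_i$, $x_i^k=\prox_r(z_i^k)$, and $\vz^{k+1}=\vz^k-\vx^k+\vW\vx^k$. If the rows of $\vz^k$ are $(1,\pm t_k)$, then $x_i^k=(1-(1+t_k^2)^{-1/2})z_i^k$. The rows of $\vz^{k+1}$ are therefore $(1,\pm t_k(1+t_k^2)^{-1/2})$. So $t_{k+1}^{-2}=t_k^{-2}+1$, and $t_1=1$ gives $t_k^2=1/k$. Finally, $\|x_i^k\|=\sqrt{1+t_k^2}-1$.

\subsection*{D. Verification of Example~\ref{ex:max}}
Let $\delta=\frac1{15}$ and $\lambda=\frac{1+\delta}2=\frac8{15}$, and define $t$ by $(1+\lambda)t=\delta\lambda(4\lambda+1)$. Let $\psi$ be the odd continuous function that is affine between consecutive points $\lambda^j(1\pm\delta)$, $j\in\mathbb Z$, and satisfies
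\[
\psi(1-\delta)=t+\delta,\qquad\psi(1+\delta)=t,\qquad\psi(\lambda x)=-\lambda\psi(x).
\]
Its slopes have absolute values $\frac12$ and
\[
\frac{(1+\lambda)t+\delta}{1-\delta-\lambda(1+\delta)}=\frac{601}{1230}<\frac12 .
\]
Define $s_1'(x)=x/2-\psi(x)$ and $s_2'(x)=x/2+\psi(x)$, with $s_i(0)=0$. Both functions are convex with $L_i=1$, and their average is $x^2/4$. Put
\[
\vx^k=\lambda^k\big(1-(-1)^k\delta,\ 1+(-1)^k\delta\big)^\top .
\]
Then $\vu^k:=\vx^k-\nabla s(\vx^k)=\lambda^k(\lambda+(-1)^kt,\ \lambda-(-1)^kt)^\top$. The recursion $\vx^{k+1}=\widetilde\vW(\vx^k+\vu^k-\vu^{k-1})$ holds for the averages of the two entries. For their differences it reads $\lambda\delta=\frac14(-\delta+t+t/\lambda)$, which is the definition of $t$. So $\vx^k$ is a trajectory of NIDS, with $\vd^k=\vu^{k-1}-\vx^k\in\range(\vB)$, and its contraction factor is $\lambda$.

\end{document}
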